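\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\bb}{\boldsymbol}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\TV}{\operatorname{TV}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Quantum circuits of polylogarithmic size for the heat equation
with variable coefficients and physical boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
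This paper constructs quantum circuits for the heat equation on a box with
Dirichlet, Neumann, Robin and periodic boundary conditions. The conductivity,
the Robin coefficient and the boundary data may all vary in space and time, and
the coefficients may be discontinuous. Earlier algorithms for such problems have
a cost polynomial in the inverse mesh width. Our gate count is polylogarithmic
in the inverse mesh width and the inverse precision. We rewrite the implicit
midpoint rule as a unitary feedback loop whose convergence rate depends only on
a contrast parameter $\chi$, and implement all time steps of one pass with
logarithmically many rotations. The propagator is then block-encoded to error
$\varepsilon$, with constant normalisation, using
$\cO(\sqrt\chi\log(1/\varepsilon))$ queries to the coefficients. Without a Robin
term, $\chi$ is at most twice the ratio of the largest to the smallest
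conductivity. The query count is then independent of the mesh, the final time
and the dimension, and we prove a matching lower bound. Time-dependent boundary
data enter through a second input of the same loop, with a normalisation that
stays bounded under mesh refinement.
\end{abstract}

\tableofcontents

\section{Introduction}

Parabolic partial differential equations (PDEs) describe heat conduction, flow
in porous media and the spreading of chemical species. In applications the
medium is seldom uniform or static, and it interacts with its surroundings
through boundary conditions that change with position and time. A mesh of width
$h$ in $d$ dimensions carries $h^{-d}$ unknowns, so fine structure and high
dimension both make classical simulation expensive.

A quantum computer holds these unknowns in $d\log(1/h)$ qubits. The usual
procedure is to discretise in space and embed the resulting system
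$\bb u'=-A(t)\bb u+\bb f$ in a unitary evolution, for instance by
Schr\"odingerisation \cite{JLYPRL} or by a linear combination of Hamiltonian
simulations \cite{ALL,LS}. The cost of reaching time $T$ is proportional to
$T\|A\|$. For diffusion $\|A\|$ is of order $dh^{-2}$, so the circuits remain
exponentially large in the number of qubits per coordinate.

Jin, Liu and Yu \cite{JLY}, building on \cite{HJLZ}, gave explicit
Schr\"odingerisation circuits for the constant-coefficient heat equation with
time-dependent boundary data. Their query bounds for precision $\delta$ grow at
least as $h^{-4}\delta^{-1}$. Later work added Robin conditions, variable
coefficients, penalty methods and boundary liftings \cite{GHL,Schleich,CLXW,LL},
and lowered the mesh dependence to $h^{-2}$. For time-independent generators it
can be lowered to $h^{-1}$ \cite{JMZ,CGTM}, which is optimal if the factor $B$
in $A=B^\dagger B$ is a black box \cite{CGTM}. Vector-norm estimates reduce the
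mesh dependence of product formulas \cite{ZFLD}, but a formula of fixed order
needs polynomially many steps in $1/\delta$.

Polylogarithmic dependence on $1/h$ is known in more restricted settings. It
holds when $A$ is constant and has an efficiently implementable eigenbasis
\cite{ALWZ,Lubasch}. Li \cite{Li} obtained it for observables of autonomous
problems with homogeneous Dirichlet conditions, under an access assumption
verified for constant coefficients and for piecewise constant coefficients in
one dimension. It also holds for preconditioned elliptic problems
\cite{DP,Childs,Suresh}. A preconditioned resolvent gives access to $\e^{-TA}$
through matrix-function methods \cite{TAWL}, but this requires $A$ to be
independent of time.

In this paper we remove the polynomial mesh dependence for the problem
\begin{equation}\label{pde}
\begin{cases}
\partial_tu=\nabla\cdot(a(t,x)\nabla u)+f(t,x) & \text{in }\Omega=(0,1)^d,\\
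u=\ell(t,x) & \text{on the Dirichlet sides},\\
a\,\partial_nu+\kappa(t,x)u=g(t,x) & \text{on the Robin sides},
\end{cases}
\qquad u(0,x)=u_{in}(x).
\end{equation}
Any direction may instead be periodic, and $\kappa=0$ gives the Neumann
condition. Time is scaled so that $1\le a\le\bar a$, and
$0\le\kappa\le\bar\kappa$. The coefficients need no regularity in $x$. In $t$
they need only bounded variation, whose size enters logarithmically. The cost is
governed by a parameter
\[
\chi\le 2\bar a+12\,\bar\kappa\max\{\sqrt{dT},\,dT\}.
\]
With $\tO$ hiding polylogarithmic factors, the results are as follows.
\begin{itemize}
\item The propagator of the semi-discrete problem is block-encoded to error
$\varepsilon$ with $\cO(\sqrt\chi\log(1/\varepsilon))$ coefficient queries and
$\tO(d\sqrt\chi)$ gates (Theorem \ref{thm:prop}).
\item The solution state is prepared to error $\delta$ with
$\cO(q\sqrt\chi\log(q/\delta))$ coefficient queries, $\cO(q)$ data queries and
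$\tO(qd\sqrt\chi)$ gates (Theorem \ref{thm:main}). Here $q$ is the ratio of a
mesh-independent bound on the data to the norm of the solution.
\item For $\bar\kappa=0$ and $\bar a\ge2$, the query count for the propagator is
optimal jointly in $\bar a$ and $\varepsilon$ (Theorem \ref{thm:lower}).
\end{itemize}

Several ingredients come from earlier work. Passing to wave variables, in which
a trapezoidal step becomes lossless, is the principle of wave digital filters
\cite{Fettweis}. Alternating a reflection in Fourier space with a pointwise
contraction is the Eyre--Milton iteration for static composites \cite{EM}, whose
rate is set by the square root of the contrast. We apply it to the whole
space-time problem. The resulting unitary is a transducer in the sense of
Belovs, Jeffery and Yolcu \cite{BJY}. Transducers built from Cayley steps, with
the time label in superposition, were introduced for Hamiltonian simulation in
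\cite{CGWZ}, made gate-efficient in \cite{CGJLWZ}, and extended to autonomous
dissipative systems in \cite{CGTM}. In those works the number of passes grows
with the norm of the generator. Here all of the stiffness is placed in the
query-free part of the transducer, and the loop contracts at a rate independent
of that norm.

Section \ref{sec:scat} derives the feedback formulation for an abstract
parabolic system, and Section \ref{sec:rep} brings the discretisation of
\eqref{pde} into that form. Section \ref{sec:circ} builds the circuit for the
propagator. Section \ref{sec:inhom} adds the inhomogeneous terms and proves the
main theorem. Section \ref{sec:opt} contains the lower bound and a comparison
with earlier methods, and Section \ref{sec:concl} concludes.

\section{Scattering formulation for linear parabolic systems}\label{sec:scat}

On a finite-dimensional space $\cH$, consider
\begin{equation}\label{abs}
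\bb v'(t)=-\Lambda\big(D(t)\Lambda\bb v(t)-\bb\phi(t)\big),\qquad
\bb v(0)=\bb v_0,
\end{equation}
where $\Lambda=\Lambda^\dagger\succeq0$ is constant and $D(t)$ is diagonal with
$I\preceq D(t)\preceq\chi I$. We write $\TV$ for the total variation on $[0,T]$,
in the Euclidean or the operator norm.

Let $K=2^{n_t}$, $\tau=T/K$, $t_j=j\tau$, $D_j=D(t_j)$ and
$\bb\phi_j=\bb\phi(t_j)$. The implicit midpoint rule with frozen coefficients is
\begin{equation}\label{mid}
\bb v_{j+1}=\bb v_j-\tau\Lambda\bb J_j,\qquad
\bb J_j=D_j\bb p_j-\bb\phi_j,\qquad
\bb p_j=\tfrac12\Lambda(\bb v_j+\bb v_{j+1}).
\end{equation}
The circuits depend on $K$ only through $\log K$, so a crude error bound is
enough.

\begin{lemma}\label{lem:time}
Let $X=1+T\|\Lambda\|^2(\chi+\TV D)$ and
$E=\|\bb v_0\|+\sqrt T(\sup\|\bb\phi\|+\TV\bb\phi)$. Then
$\|\bb v_K-\bb v(T)\|\le X^{5/2}E/K$.
\end{lemma}
\begin{proof}
Put $\mathcal A(t)=\Lambda D(t)\Lambda\succeq0$ and
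$\mathcal A_j=\mathcal A(t_j)$. The homogeneous flow is contractive and
$\sqrt T\|\Lambda\|\le X^{1/2}$, so $\|\bb v\|\le X^{1/2}E$ and
$T\|\bb v'\|\le X^{3/2}E$. The exact solution satisfies \eqref{mid} up to the
residual
\[
\bb r_j=\int_{t_j}^{t_{j+1}}\Big[\mathcal A_j\Big(\frac{\bb v(t_j)+\bb v(t_{j+1})}2-\bb v\Big)
+(\mathcal A_j-\mathcal A)\bb v+\Lambda(\bb\phi-\bb\phi_j)\Big]\dd t .
\]
Summing over $j$,
\[
\sum_j\|\bb r_j\|\le\frac TK\Big[\chi\|\Lambda\|^2\,T\sup\|\bb v'\|
+\|\Lambda\|^2(\TV D)\sup\|\bb v\|+\|\Lambda\|\TV\bb\phi\Big]
\le\frac{X^{5/2}E}K .
\]
Both $(I+\tau\mathcal A_j/2)^{-1}$ and
$(I+\tau\mathcal A_j/2)^{-1}(I-\tau\mathcal A_j/2)$ are contractions, so this
sum bounds the global error.
\end{proof}

Set $z=\sqrt\chi$ and introduce the incoming wave, the outgoing wave and the
scaled source,
\begin{equation}\label{waves}
\bb x_j=\sqrt{\frac\tau{2z}}\,(z\bb p_j-\bb J_j),\qquad
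\bb y_j=\sqrt{\frac\tau{2z}}\,(z\bb p_j+\bb J_j),\qquad
\bb\psi_j=\sqrt{\frac\tau2}\,D_j^{-1/2}\bb\phi_j .
\end{equation}
For a Hermitian contraction $c$, the matrix
\[
R(c)=\begin{bmatrix}c&\sqrt{I-c^2}\\ \sqrt{I-c^2}&-c\end{bmatrix}
\]
is unitary. We use it with
\begin{equation}\label{cC}
c=\frac{I-\theta^2}{I+\theta^2},\quad\theta=\sqrt{\frac{z\tau}2}\,\Lambda,
\qquad\text{and with}\qquad C_j=\frac{zI-D_j}{zI+D_j}.
\end{equation}
Since $I\preceq D_j\preceq z^2I$,
\begin{equation}\label{rho}
\|C_j\|\le\rho:=\frac{z-1}{z+1}\le\e^{-2/z}.
\end{equation}

\begin{lemma}\label{lem:scat}
The solution of \eqref{mid} satisfies, for suitable vectors
$\bb\psi_j^{\rm out}$,
\begin{equation}\label{scat}
\begin{bmatrix}\bb v_{j+1}\\ \bb y_j\end{bmatrix}
=R(c)\begin{bmatrix}\bb v_j\\ \bb x_j\end{bmatrix},\qquad
\begin{bmatrix}\bb x_j\\ \bb\psi_j^{\rm out}\end{bmatrix}
=R(C_j)\begin{bmatrix}\bb y_j\\ \bb\psi_j\end{bmatrix}.
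\end{equation}
\end{lemma}
\begin{proof}
Let $s=\sqrt{I-c^2}=2\theta(I+\theta^2)^{-1}$. Substituting
$\bb J_j=z\bb p_j-\sqrt{2z/\tau}\,\bb x_j$ into \eqref{mid} gives
$(I+\theta^2)\bb v_{j+1}=(I-\theta^2)\bb v_j+2\theta\bb x_j$, that is,
$\bb v_{j+1}=c\bb v_j+s\bb x_j$. Since $\theta(I+c)=s$ and $\theta s=I-c$,
\[
\bb y_j=\theta(\bb v_j+\bb v_{j+1})-\bb x_j=s\bb v_j-c\bb x_j .
\]
For the second relation, \eqref{waves} gives
\[
(z+D_j)\bb x_j-(z-D_j)\bb y_j=\sqrt{2z\tau}\,(D_j\bb p_j-\bb J_j)
=\sqrt{2z\tau}\,\bb\phi_j=2\sqrt{zD_j}\,\bb\psi_j .
\]
This is its first row, because $2\sqrt{zD_j}(z+D_j)^{-1}=(I-C_j^2)^{1/2}$. Its
second row defines $\bb\psi_j^{\rm out}$.
\end{proof}

The first relation in \eqref{scat} contains $\Lambda$ and no variable
coefficient. The second contains the coefficients and no $\Lambda$. We now apply
each of them to all time steps at once. Write
$\bb x=\sum_j\ket j\otimes\bb x_j$, and likewise $\bb y$ and $\bb\psi$. Running
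the first recurrence for $j=0,\dots,K-1$ on arbitrary inputs defines a unitary
\[
W:(\bb v_0,\bb x)\mapsto(\bb v_K,\bb y),
\]
which we call the \emph{time sweep}. Let $C=\sum_j\ket j\bra j\otimes C_j$. One
\emph{pass} is the unitary
\begin{equation}\label{pass}
P:\ (\bb v_0,\bb\psi;\bb x)\ \xrightarrow{\ W\ }\ (\bb v_K,\bb\psi;\bb y)\
\xrightarrow{\ R(C)\ }\ (\bb v_K,\bb\psi^{\rm out};\bb x^{\rm new}).
\end{equation}
Following \cite{BJY}, the first two components are called public and the last is
called private. The blocks of $P$ are indexed by $0$ (public) and $1$ (private).

\begin{lemma}\label{lem:fix}
We have $\|P_{11}\|\le\rho$. For each public vector $\bb\xi$ there are unique
vectors $\bb x$ and $\mathcal S\bb\xi$ with
$P(\bb\xi;\bb x)=(\mathcal S\bb\xi;\bb x)$, and $\|\bb x\|^2\le z\|\bb\xi\|^2$.
If $\bb\xi=(\bb v_0,\bb\psi)$ with $\bb\psi$ from \eqref{waves}, the first
component of $\mathcal S\bb\xi$ is the solution $\bb v_K$ of \eqref{mid}.
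\end{lemma}
\begin{proof}
The block $P_{11}$ is $C$ times a block of the unitary $W$, so \eqref{rho} gives
$\|P_{11}\|\le\rho$. Hence $M=(I-P_{11})^{-1}$ exists and
$\bb x=MP_{10}\bb\xi$ is the unique fixed point. Unitarity gives
$P_{10}P_{10}^\dagger=I-P_{11}P_{11}^\dagger$, and $MP_{11}=M-I$. Therefore
\[
MP_{10}P_{10}^\dagger M^\dagger=M+M^\dagger-I
=I+\sum_{k\ge1}\big(P_{11}^k+(P_{11}^\dagger)^k\big),
\]
which has norm at most $(1+\rho)/(1-\rho)=z$. By Lemma \ref{lem:scat}, the
incoming wave of the midpoint solution is a fixed point. Uniqueness gives the
last claim.
\end{proof}

\section{Representation of the discrete diffusion operator with physical
boundary conditions}\label{sec:rep}

\subsection{Finite difference discretisation}

Let $N=2^n\ge2$ and $h=1/N$, and assume $T\ge h^2$. The unknowns sit at cell
centres. Vectors indexed by cells or by cell interfaces are scaled by $h^{d/2}$,
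and vectors of boundary data by $h^{(d-1)/2}$. Euclidean norms are then discrete
$L^2$ norms.

In one dimension the cells are $j=0,\dots,N-1$ and the interfaces are at $ih$,
$i=0,\dots,N$. The gradient is the $(N+1)\times N$ matrix with
\[
(Gu)_i=(u_i-u_{i-1})/h,\qquad 1\le i\le N-1 .
\]
Let $\mathsf a(t)$ be the diagonal matrix of interface conductivities. Then
$-G^\dagger\mathsf aG$ is the usual three-point operator in the interior. The
boundary conditions determine rows $0$ and $N$ of $G$.

\subsubsection{The Dirichlet boundary condition}

The flux at $x=0$ is approximated by $a_0(u_0-\ell(t,0))/(h/2)$, and similarly
at $x=1$. The diffusion term becomes $-G^\dagger\mathsf a(Gu+b)$, where, before
scaling,
\[
(Gu)_0=\frac{\sqrt2u_0}h,\quad b_0=-\frac{\sqrt2\,\ell(t,0)}h,\qquad
(Gu)_N=-\frac{\sqrt2u_{N-1}}h,\quad b_N=\frac{\sqrt2\,\ell(t,1)}h .
\]
The vector $b$ vanishes away from the Dirichlet ends.

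\subsubsection{The Neumann and Robin boundary conditions}

At a Robin end the corresponding row of $G$ is zero. We approximate
$\partial_nu$ over half a cell and eliminate the boundary value. The inflow at
$x=0$ is then $g_h-\kappa_hu_0$, where
\[
g_h=\frac g{1+h\kappa/(2a)},\qquad
\kappa_h=\frac\kappa{1+h\kappa/(2a)}\in[0,\bar\kappa].
\]
In scaled variables this adds $\Gamma_0^\dagger(g_h-\kappa_h\Gamma_0\bb u)$ to
$\bb u'$, with the trace $\Gamma_0=h^{-1/2}\bra0$. At $x=1$ the trace is
$\Gamma_1=h^{-1/2}\bra{N-1}$.

\subsubsection{The periodic boundary condition}

Here $(Gu)_0=(u_0-u_{N-1})/h$ and row $N$ is zero.

\subsubsection{The system in $d$ dimensions}

Let $G_k$ and $\Gamma_{k,s}$, $s\in\{0,1\}$, be the matrices above acting on
coordinate $k$. Let $G=\sum_k\ket k\otimes G_k$, and let $\Gamma$ stack the
$\Gamma_{k,s}$ over the Robin sides. With $\mathsf k(t)$ the diagonal matrix of
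the $\kappa_h$ and $\bb g$ the vector of the $g_h$, the semi-discrete problem is
\begin{equation}\label{semi}
\bb u'=-A(t)\bb u-G^\dagger\mathsf a\bb b+\Gamma^\dagger\bb g+\bb f,\qquad
A(t)=G^\dagger\mathsf a(t)G+\Gamma^\dagger\mathsf k(t)\Gamma .
\end{equation}
As in \cite{JLY}, the target is the state $\ket{\bb u(T)}=\bb u(T)/\|\bb u(T)\|$.

Except in Section \ref{sec:raw}, the Dirichlet data are given as the restriction
of a function $\ell$ on the closed box. Such liftings are standard, and they are
used in a quantum algorithm in \cite{LL}. Let $\bb\ell$ be the vector of cell
values of $\ell$. Then $\bb w=\bb u-\bb\ell$ satisfies
\begin{gather}
\bb w'=-A(t)\bb w+G^\dagger\bb f_G+\Gamma^\dagger\bb f_\Gamma+\bb f_I,\label{weq}\\
\bb f_G=-\mathsf a(G\bb\ell+\bb b),\qquad
\bb f_\Gamma=\bb g-\mathsf k\Gamma\bb\ell,\qquad
\bb f_I=\bb f-\bb\ell' .\nonumber
\end{gather}
We assume that $\mathsf a$, $\mathsf k$ and these three vectors have bounded
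variation in $t$.

\subsection{Decomposition of the gradient and trace operators}

Gates are arbitrary one- and two-qubit gates. From now on $\tO$ hides a fixed
power of $\log(dNK\chi(1+T)/\varepsilon)$, where $\varepsilon$ is the current
error tolerance. We use two standard facts. The Fourier transform and the
discrete sine and cosine transforms of types I--IV have circuits with $\cO(n^2)$
gates \cite{KR}. Elementary functions can be evaluated reversibly to $m$ bits
with $\mathrm{poly}(m)$ gates.

\begin{lemma}\label{lem:svd}
For every choice of boundary conditions,
$G_k=\tilde F_k\,\mathrm{diag}(\sigma_\nu)\,F_k^\dagger$ with
$\sigma_\nu=(2/h)\sin(\nu\pi h/2)$. Here $F_k$ is unitary, $\tilde F_k$ is an
isometry, and both have circuits with $\cO(n^2)$ gates.
\end{lemma}
\begin{proof}
Let $\nu$ range over $\{1,\dots,N\}$ for two Dirichlet ends, over
$\{0,\dots,N-1\}$ for two Robin ends, and over $\{\frac12,\dots,N-\frac12\}$ for
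one of each. Put $\omega_0=\omega_N=1/\sqrt2$ and $\omega_i=1$ otherwise. The
addition formulas show that $G_k$ maps
\begin{align*}
\big(\sin\nu\pi h(j+\tfrac12)\big)_j&\mapsto
\sigma_\nu\,(\omega_i\cos\nu\pi hi)_i&&\text{if the left end is Dirichlet},\\
\big(\cos\nu\pi h(j+\tfrac12)\big)_j&\mapsto
\sigma_\nu\,(-\omega_i\sin\nu\pi hi)_i&&\text{if the left end is Robin}.
\end{align*}
For $\nu\ne0$ the two vectors in parentheses have equal norms. After
normalisation each family consists of columns of a discrete sine or cosine
transform, up to a sign and a shift of the index. For $\nu=0$ we have
$\sigma_0=0$ and take the column $\ket0$ in $\tilde F_k$. In the periodic case
$\nu\in\{0,2,\dots,2N-2\}$, $F_k$ is the Fourier transform, and $\tilde F_k$ is
$F_k$ preceded by the phases $\mathrm i\,\e^{-\mathrm i\nu\pi h/2}$.
\end{proof}

\begin{remark}
Ref.~\cite{JLY} places the unknowns at vertices. The vertex-based Dirichlet
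gradient on $N$ intervals is minus the transpose of our Neumann gradient with
its zero rows removed, so it has a decomposition of the same kind.
\end{remark}

With $F=\bigotimes_kF_k$, define the invertible reference operator
\[
\Lambda_0=(G^\dagger G+T^{-1}I)^{1/2}=F\,\mathrm{diag}(\lambda_{\bb\nu})F^\dagger,
\qquad\lambda_{\bb\nu}^2=T^{-1}+\sum_k\sigma_{\nu_k}^2 .
\]
Let $r$ be the largest power of two with $\zeta:=rh\le\min\{1,\sqrt{dT}\}$, and
set
\begin{equation}\label{gamma}
\gamma^2=2(\zeta+dT/\zeta)\le6\max\{\sqrt{dT},dT\}.
\end{equation}
The norms of $G$ and $\Gamma$ grow as $h^{-1}$ and $h^{-1/2}$. The next lemma
encodes $G\Lambda_0^{-1}$ and $\Gamma\Lambda_0^{-1}$ with bounded normalisation.

\begin{lemma}\label{lem:V}
There is a unitary $U$ on a qubit space $\cH$, implementable to error
$\varepsilon$ with $\tO(d)$ gates, such that the isometry
$V=U(\ket0\otimes F^\dagger)$ satisfies
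\begin{equation}\label{sectors}
\Pi_GV\Lambda_0=\frac G{\sqrt2},\qquad
\Pi_\Gamma V\Lambda_0=\frac\Gamma{\sqrt2\,\gamma},\qquad
\Pi_IV\Lambda_0=\frac{\ket\iota\otimes I}{\sqrt{2T}} .
\end{equation}
Here $\ket\iota=d^{-1/2}\sum_k\ket k$. The projectors $\Pi_G,\Pi_\Gamma,\Pi_I$
select three disjoint sets of computational basis states, which label the rows
of the right-hand sides and can be recognised with $\tO(d)$ gates.
\end{lemma}
\begin{proof}
Each coordinate register has $n+1$ qubits. Given $\ket{\bb\nu}$, prepare a
direction register and a type qubit in the unit vector
\[
\lambda_{\bb\nu}^{-1}\sum_k\ket k\big(\sigma_{\nu_k}\ket0+(dT)^{-1/2}\ket1\big).
\]
This takes $\cO(d)$ rotations, with angles computed from partial sums of the
squared amplitudes. On each coordinate $k$, apply $\tilde F_k$ if the direction
is $k$ and the type is $0$, and apply $F_k$ otherwise. By Lemma \ref{lem:svd}
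the result is $YF\ket{\bb\nu}$, where
\[
Y=\sum_k\ket k\otimes\big(\ket0\otimes G_k+\ket1\otimes(dT)^{-1/2}I\big)\Lambda_0^{-1}.
\]

To extract the trace, we use the identity
$u_0=\frac1r\sum_{j<r}u_j-\sum_{i=1}^{r-1}(1-\frac ir)(u_i-u_{i-1})$. It reads
\begin{equation}\label{trace}
\Gamma_{k,0}=\zeta^{1/2}\bb e_0^\dagger G_k+\zeta^{-1/2}\bb e_1^\dagger,\qquad
\bb e_0=-\frac1{\sqrt r}\sum_{i=1}^{r-1}\Big(1-\frac ir\Big)\ket i,\qquad
\bb e_1=\frac1{\sqrt r}\sum_{j<r}\ket j .
\end{equation}
For $\Gamma_{k,1}$, replace $\ket i$ by $-\ket{N-i}$ and $\ket j$ by
$\ket{N-1-j}$. Hadamard gates, one rotation of a helper qubit and index
arithmetic prepare a state whose helper-$0$ component is any one of these
vectors.

Define a circuit $Z$ in three steps. First put a side qubit $s$ in $\ket+$.
Next, for direction $k$ and type $m$, apply to coordinate $k$ and the helper the
inverse of the preparation of $\bb e_m$ for side $s$. Then apply to the type
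qubit a rotation with first row
$(\zeta^{1/2},(dT/\zeta)^{1/2})/(\zeta+dT/\zeta)^{1/2}$. By \eqref{gamma} and
\eqref{trace}, the block of $ZY$ with labels $(k,s)$ in which the type, the
helper and coordinate $k$ all vanish equals $\Gamma_{k,s}\Lambda_0^{-1}/\gamma$.

The unitary $U$ prepares $YF\ket{\bb\nu}$, puts a selector qubit in $\ket+$, and
applies $Z$ if the selector is $1$. On selector $0$, let $\Pi_G$ and $\Pi_I$
select the rows of $Y$ of type $0$ and type $1$. On selector $1$, let
$\Pi_\Gamma$ select the blocks just described for the Robin sides. This gives
\eqref{sectors}.
\end{proof}

\begin{lemma}\label{lem:red}
Let $\Lambda=V\Lambda_0V^\dagger$ and
\begin{align*}
D(t)&=I+2(\mathsf a(t)-I)\Pi_G+2\gamma^2\mathsf k(t)\Pi_\Gamma,\\
\bb\phi(t)&=\sqrt2\,\e^{-t/T}\big(\bb f_G\oplus\gamma\bb f_\Gamma\oplus
\sqrt T\ket\iota\otimes\bb f_I\big),
\end{align*}
where the summands of $\bb\phi$ lie in the ranges of the three projectors. Then
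$\bb v=\e^{-t/T}V\bb w$ solves \eqref{abs}, and $I\preceq D(t)\preceq\chi I$ with
\begin{equation}\label{chi}
\chi=1+2\max\{\bar a-1,\ \gamma^2\bar\kappa\}.
\end{equation}
In particular, $\bb u(T)=\bb\ell(T)+\e\,V^\dagger\bb v(T)$.
\end{lemma}
\begin{proof}
By \eqref{sectors},
\begin{align*}
\Lambda_0V^\dagger DV\Lambda_0&=\Lambda_0^2+G^\dagger(\mathsf a-I)G
+\Gamma^\dagger\mathsf k\Gamma=A(t)+T^{-1}I,\\
\Lambda_0V^\dagger\bb\phi&=\e^{-t/T}(G^\dagger\bb f_G+\Gamma^\dagger\bb f_\Gamma+\bb f_I).
\end{align*}
Together with \eqref{weq} and $V^\dagger V=I$, these give \eqref{abs}. The
bounds on $D$ hold because $\Pi_G\Pi_\Gamma=0$.
\end{proof}

Since $T\|\Lambda\|^2\le1+4dT/h^2$, the number $X$ of Lemma \ref{lem:time} is
bounded by a polynomial in $d$, $T$, $1/h$, $\chi$, $\TV\mathsf a$ and
$\TV\mathsf k$.

\section{Quantum circuit for the scattering system}\label{sec:circ}

The coefficients are supplied by the oracle
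\[
O_A:\ \ket j\ket i\ket y\mapsto\ket j\ket i\ket{y\oplus\mathrm{val}(j,i)},
\]
where $\mathrm{val}(j,i)$ is the diagonal entry of $\mathsf a(t_j)$ or
$\mathsf k(t_j)$ with label $i$, in binary and to working precision. Controlled
and inverse calls to any oracle count as queries.

\begin{definition}[cf.\ \cite{GSLW}]
A unitary is an $(\alpha,\varepsilon)$-block-encoding of a matrix $B$ if its
block with all ancillas in $\ket0$, multiplied by $\alpha$, is within
$\varepsilon$ of $B$. It is an $\eta$-encoding of a vector $\bb y$ if it maps
$\ket0$ to $\eta^{-1}\ket0\otimes\bb y+\ket\bot$, where $\ket\bot$ has no
component with all ancillas in $\ket0$.
\end{definition}

By a linear combination of unitaries (LCU) \cite{GSLW}, one controlled call to
an $\eta_m$-encoding of each $\bb y_m$ gives a $(\sum_m\eta_m)$-encoding of
$\sum_m\bb y_m$.

\subsection{The time sweep}

On an eigenvector of $\Lambda$, the matrix $c$ in \eqref{cC} is a number and $W$
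reduces to
\[
W_K(c)=R_{K-1}(c)\cdots R_1(c)R_0(c)\qquad\text{on }\mathbb C\oplus\mathbb C^K,
\]
where $R_j(c)$ acts as $R(c)$ on the pair $(v,x_j)$. This product of $K$ factors
can be compressed exactly. A dyadic compression of this type was found for
Cayley steps in \cite{CGJLWZ}. We need a version whose angles depend on the
eigenvalue, and we prove it directly. Let
\[
B(c)=\frac1{\sqrt{1+c^2}}\begin{bmatrix}c&1\\1&-c\end{bmatrix},\qquad
\tilde B(c)=\frac1{\sqrt{1+c^2}}\begin{bmatrix}1&-c\\c&1\end{bmatrix}.
\]

\begin{lemma}\label{lem:dyadic}
Let $B_m$ and $\tilde B_m$ act on $\mathbb C^K$ by applying $B(c^{2^m})$ and
$\tilde B(c^{2^m})$ to bit $m$ of the time index, provided that all less
significant bits are zero. Then, for $-1\le c\le1$,
\[
W_K(c)=\tilde B_0\tilde B_1\cdots\tilde B_{n_t-1}\;R_0(c^K)\;B_{n_t-1}\cdots B_1B_0 .
\]
\end{lemma}
\begin{proof}
With $s=\sqrt{1-c^2}$, two consecutive steps give
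\[
v_2=c^2v_0+s(cx_0+x_1),\qquad y_0=sv_0-cx_0,\qquad y_1=scv_0+s^2x_0-cx_1 .
\]
Put $(x_+,x_-)^T=B(c)(x_0,x_1)^T$ and $(y_+,y_-)^T=\tilde B(c)^T(y_0,y_1)^T$.
Using $s\sqrt{1+c^2}=\sqrt{1-c^4}$, we find
\[
v_2=c^2v_0+\sqrt{1-c^4}\,x_+,\qquad y_+=\sqrt{1-c^4}\,v_0-c^2x_+,\qquad y_-=x_- .
\]
The same computation applies to every pair of indices $(2i,2i+1)$. The changes
of basis within one pair commute with all factors belonging to other pairs.
Hence $W_K(c)=\tilde B_0\,W'B_0$, where $W'$ is $W_{K/2}(c^2)$ on $v$ and the
even indices, and the identity on the odd indices. Induction on $n_t$ finishes
the proof.
\end{proof}

\begin{lemma}\label{lem:P}
The pass $P$, or its controlled version, can be implemented to error
$\varepsilon$ with two queries to $O_A$ and $\tO(d)$ gates.
\end{lemma}
\begin{proof}
We use two sector qubits, a time register and $\cH$, and store
$(\bb v,\bb\psi;\bb x)$ as $\ket{00}\ket0\bb v+\ket{11}\bb\psi+\ket{01}\bb x$.

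For $W$, note that
$\Lambda=U(\ket0\bra0\otimes\mathrm{diag}(\lambda_{\bb\nu}))U^\dagger$. Apply
$U^\dagger$, and compute the eigenvalue and then $c$. The eigenvalue is zero if
an ancilla of $U$ is nonzero. Each of the $2n_t+1$ factors in Lemma
\ref{lem:dyadic} is a multi-controlled one-qubit gate. The factors $B_m$ and
$\tilde B_m$ act in sector $01$, and $R_0(c^K)$ couples sectors $00$ and $01$ at
time index $0$. Their angles are obtained by repeated squaring of $c$. Then
uncompute and apply $U$.

For $R(C)$, one query yields the entry of $D$ and hence that of $C$. Apply the
corresponding one-qubit gate between sectors $01$ and $11$, and uncompute with a
second query.

All angles are H\"older continuous, with exponent $1/2$ and constants polynomial
in $K$, as functions of $z\tau\lambda_{\bb\nu}^2$ or of the entry of $D$. A
logarithmic number of bits is therefore sufficient.
\end{proof}

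\subsection{Closing the feedback loop}

The fixed point of Lemma \ref{lem:fix} is not available as an input. As in
\cite{BJY}, we split the public vector into equal portions and feed them to $P$
one after another. We discard the first half of the outputs, which are produced
while the private component is still converging.

\begin{lemma}\label{lem:loop}
Let $L\ge z\max\{1,\frac12\ln(1/\varepsilon)\}$ be a power of two. Then $2L$
controlled passes and $\cO(L\log^2(2L))$ further gates give a
$(\sqrt2,\varepsilon)$-block-encoding of $\mathcal S$.
\end{lemma}
\begin{proof}
Start from $(\bb\xi;\bb0)$ and a counter in the state
$(2L)^{-1/2}\sum_{k<2L}\ket k$. Repeat the following $2L$ times: apply $P$ if
the counter is $0$, and then decrease the counter modulo $2L$ on the public
sectors only. The private component stays at counter value $0$, where it meets
portion $k$ in round $k$. At the end each portion has its original label. Apart
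from the common factor $(2L)^{-1/2}$, round $k$ performs
\[
P(\bb\xi;\bb x^{(k)})=(\bb\xi^{(k)};\bb x^{(k+1)}),\qquad\bb x^{(0)}=\bb0 .
\]
Subtracting $P(\bb\xi;\bb x)=(\mathcal S\bb\xi;\bb x)$ gives
\[
P(\bb0;\bb x^{(k)}-\bb x)=(\bb\xi^{(k)}-\mathcal S\bb\xi;\ \bb x^{(k+1)}-\bb x).
\]
The private part shows that $\|\bb x^{(L)}-\bb x\|\le\rho^L\|\bb x\|$. By
unitarity the squared norms telescope, so Lemma \ref{lem:fix} yields
\[
\sum_{k=L}^{2L-1}\|\bb\xi^{(k)}-\mathcal S\bb\xi\|^2\le\|\bb x^{(L)}-\bb x\|^2
\le z\rho^{2L}\|\bb\xi\|^2 .
\]
Now project the counter onto $L^{-1/2}\sum_{k\ge L}\ket k$, which is a product
state. The result is $2^{-1/2}L^{-1}\sum_{k\ge L}\bb\xi^{(k)}$. By the
Cauchy--Schwarz inequality and \eqref{rho},
\[
\Big\|\frac1L\sum_{k\ge L}\bb\xi^{(k)}-\mathcal S\bb\xi\Big\|
\le\sqrt{z/L}\,\rho^L\|\bb\xi\|\le\e^{-2L/z}\|\bb\xi\|\le\varepsilon\|\bb\xi\|.\qedhere
\]
\end{proof}

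\begin{theorem}\label{thm:prop}
Let $\chi$ be given by \eqref{chi} and let $0<\varepsilon\le1/2$. The propagator
of $\bb u'=-A(t)\bb u$ over $[0,T]$ has a
$(\sqrt2\,\e,\varepsilon)$-block-encoding that uses
\begin{enumerate}
\item $\cO(\sqrt\chi\log(1/\varepsilon))$ queries to $O_A$;
\item $\tO(d\sqrt\chi)$ gates on $\tO(d)$ qubits, with
$K=\cO(X^{5/2}/\varepsilon)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\varepsilon'=\varepsilon/10$ and $K\ge X^{5/2}/\varepsilon'$. Apply $V$ in
sector $00$, followed by the circuit of Lemma \ref{lem:loop} with tolerance
$\varepsilon'$. Project onto sector $00$ and apply
$V^\dagger=(\bra0\otimes F)U^\dagger$. By Lemmas \ref{lem:time}, \ref{lem:fix}
and \ref{lem:red}, $\sqrt2\,\e$ times the resulting block is within
$2\e\varepsilon'$ of the propagator. Implement each of the $2L+2$ components to
error $\varepsilon'/(2L+2)$ by Lemmas \ref{lem:V} and \ref{lem:P}. This adds at
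most $\sqrt2\,\e\varepsilon'$, and $(2+\sqrt2)\e<10$. The circuit makes $4L$
queries.
\end{proof}

\section{The inhomogeneous terms}\label{sec:inhom}

\subsection{Implementation of the inhomogeneous terms}

Besides $O_A$, we assume the following data oracles, with known normalisations
that do not depend on $K$:
\begin{itemize}
\item an $\eta_0$-encoding of $\bb w(0)$ and an $\eta_\ell$-encoding of
$\bb\ell(T)$;
\item an $\eta_\bullet$-encoding of
$\sqrt\tau\sum_j\ket j\otimes\bb f_\bullet(t_j)$ for each
$\bullet\in\{G,\Gamma,I\}$.
\end{itemize}
The size of the data is measured by
\begin{equation}\label{eta}
\eta=\eta_0+\eta_\ell+\eta_G+\gamma\eta_\Gamma+\sqrt T\eta_I .
\end{equation}

\begin{remark}\label{rem:eta}
Suppose that the data are bounded functions that can be evaluated reversibly,
and that $\ell$ is Lipschitz. Each encoding is then a uniform superposition
followed by one controlled rotation. The entries of $G\bb\ell+\bb b$ are
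difference quotients of $\ell$, up to scaling. We may therefore take
\begin{gather*}
\eta_0=\|u_{in}-\ell(0,\cdot)\|_\infty,\qquad\eta_\ell=\|\ell\|_\infty,\qquad
\eta_I=\sqrt T\|f-\partial_t\ell\|_\infty,\\
\eta_G=\cO\big(\sqrt{dT}\,\bar a\,\mathrm{Lip}_x\ell\big),\qquad
\eta_\Gamma=\cO\big(\sqrt{dT}(\|g\|_\infty+\bar\kappa\|\ell\|_\infty)\big).
\end{gather*}
By \eqref{gamma}, $\eta$ is then bounded independently of $h$.
\end{remark}

\begin{lemma}\label{lem:enc}
Let $0<\varepsilon\le1/2$ and $K\ge X^{5/2}E/(\varepsilon\eta)$. There is an
encoding, with normalisation at most $4\eta$, of a vector $\tilde{\bb u}$ with
$\|\tilde{\bb u}-\bb u(T)\|\le10\varepsilon\eta$. It uses each data oracle once,
$\cO(\sqrt\chi\log(1/\varepsilon))$ queries to $O_A$ and $\tO(d\sqrt\chi)$ gates.
\end{lemma}
\begin{proof}
By \eqref{waves} and Lemma \ref{lem:red},
\[
\bb\psi_j=\e^{-t_j/T}D_j^{-1/2}\,\sqrt\tau\,\big(\bb f_G\oplus\gamma\bb f_\Gamma
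\oplus\sqrt T\ket\iota\otimes\bb f_I\big)(t_j).
\]
The factor $\e^{-t_j/T}D_j^{-1/2}$ is a diagonal contraction, so it is applied
with one rotation of an ancilla and two queries to $O_A$. An LCU then gives an
$(\eta-\eta_\ell)$-encoding of $\bb\xi=(V\bb w(0),\bb\psi)$. In particular
$\|\bb\xi\|\le\eta$.

Apply the circuit of Lemma \ref{lem:loop}, project onto sector $00$ and apply
$V^\dagger$. By Lemmas \ref{lem:time} and \ref{lem:fix}, this is a
$\sqrt2\,\e(\eta-\eta_\ell)$-encoding of a vector within $2\e\varepsilon\eta$ of
$\e V^\dagger\bb v(T)$. A last LCU adds $\bb\ell(T)$, and the normalisation is
at most $\sqrt2\,\e\,\eta<4\eta$. Implementing the whole circuit to error
$\varepsilon$ changes the encoded vector by at most $4\varepsilon\eta$. Since
$2\e+4<10$, the claim follows.
\end{proof}

\subsection{Complexity analysis}

\begin{theorem}\label{thm:main}
Let $\bb u$ solve \eqref{semi}, and let $\chi$ and $\eta$ be given by
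\eqref{chi} and \eqref{eta}. Suppose that $q\ge\max\{1,\eta/\|\bb u(T)\|\}$ is
known, and let $0<\delta\le1/2$. Then a state within $\delta$ of
$\ket{\bb u(T)}$ can be produced, with heralded success of probability at least
$2/3$, from
\begin{enumerate}
\item $\cO\big(q\sqrt\chi\log(q/\delta)\big)$ queries to $O_A$;
\item $\cO(q)$ queries to each data oracle;
\item $qd\sqrt\chi\cdot\mathrm{polylog}\big(d,\,1/h,\,1+T,\,\chi,\,
X,\,1+E/\eta,\,q/\delta\big)$ gates on $\tO(d)$ qubits.
\end{enumerate}
\end{theorem}
\begin{proof}
Use Lemma \ref{lem:enc} with $\varepsilon=\delta/(20q)$ and the smallest
admissible $K$. Then $\|\tilde{\bb u}-\bb u(T)\|\le\delta\|\bb u(T)\|/2$, and so
\[
\big\|\ket{\tilde{\bb u}}-\ket{\bb u(T)}\big\|
\le\frac{2\|\tilde{\bb u}-\bb u(T)\|}{\|\bb u(T)\|}\le\delta .
\]
The component with all ancillas in $\ket0$ has amplitude at least
$\|\tilde{\bb u}\|/(4\eta)\ge3/(16q)$. Fixed-point amplitude amplification
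\cite{YLC} raises its probability to $2/3$ with $\cO(q)$ calls to the encoding
and its inverse. It leaves the direction of that component unchanged.
\end{proof}

\begin{remark}
The theorem concerns the semi-discrete solution. Whenever the spatial scheme
converges at some algebraic rate in $h$, one may take $1/h$ polynomial in
$1/\delta$. The gate count then remains polylogarithmic in $1/\delta$ with the
spatial error included.
\end{remark}

\subsection{Dirichlet data without a lifting}\label{sec:raw}

In \cite{JLY} one has $a\equiv1$ and $\kappa\equiv0$, and the oracle supplies
only boundary values. In this case no lifting is needed. Let $\bb\ell_{k,s}(t)$
be the vector of values on the Dirichlet side $(k,s)$. Assume that it has
bounded variation, and that an oracle controlled on $\ket j$ is an
$\eta_{k,s}$-encoding of $\bb\ell_{k,s}(t_j)$, where
$\eta_{k,s}\ge\sup_t\|\bb\ell_{k,s}(t)\|$. No spatial regularity and no
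compatibility between sides is required.

\begin{theorem}\label{thm:raw}
Let $a\equiv1$ and $\kappa\equiv0$, and let $\eta$ be computed with $\ell=0$.
Then Theorem \ref{thm:main} holds with $\chi=1$ and with $\eta$ replaced by
\[
\eta_*=\eta+\ln(1+T/h^2)\sum_{(k,s)}\eta_{k,s}.
\]
The polylogarithmic factor also involves $\sum_{(k,s)}\TV\bb\ell_{k,s}/\eta_*$.
\end{theorem}
\begin{proof}
By linearity, $\bb u(T)$ is the solution with zero Dirichlet values, which Lemma
\ref{lem:enc} encodes, plus one Duhamel integral for each Dirichlet side. By
symmetry it suffices to treat a side $(k,0)$. Its forcing is
$2h^{-3/2}\ket0\otimes\bb\ell_{k,0}$.

Let $\vartheta_j=1-(j+\frac12)h$ if the opposite side is Dirichlet, and
$\vartheta_j=1$ if it is Neumann. The vector
$\bb\vartheta=h^{1/2}\sum_j\vartheta_j\ket j$ has a $1$-encoding, and direct
substitution gives $G_k^\dagger G_k\bb\vartheta=2h^{-3/2}\ket0$. The Duhamel
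integral is therefore
\[
\int_0^T\frac5{T-t+h^2}\,H(t)\big(\bb\vartheta\otimes\bb\ell_{k,0}(t)\big)\dd t,
\qquad H(t)=\frac{T-t+h^2}5\,G_k^\dagger G_k\,\e^{-(T-t)A}.
\]
The matrix $H(t)$ is diagonalised by $F$. It is a contraction, because
$(t+h^2)\mu\e^{-t\mu}\le\e^{-1}+4$ for $t\ge0$ and $0\le\mu\le4/h^2$. So
$H(t_j)$, controlled on $j$, is block-encoded by $F^\dagger$, one rotation and
$F$.

Freeze $H(t)(\bb\vartheta\otimes\bb\ell_{k,0}(t))$ at $t_j$ on each interval and
integrate the scalar weight exactly. Since $\|H'\|\le5d/h^2$, the error is at
most
\[
\frac{5T}{Kh^2}\Big(\frac{5dT}{h^2}\,\eta_{k,0}+\TV\bb\ell_{k,0}\Big).
\]
A polynomially large $K$ makes the sum of these errors at most
$\varepsilon\eta_*$. The weights are positive and add up to $5\ln(1+T/h^2)$.
Their partial sums are explicit logarithms, so the LCU coefficient state is
prepared with $n_t$ computed rotations \cite{GR}.

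An LCU over the times and the sides, in which all sides share one application of
$F^\dagger$ and $F$, costs $\tO(d)$ gates. We obtain an $\cO(\eta_*)$-encoding
of a vector within $\cO(\varepsilon\eta_*)$ of $\bb u(T)$. The proof of Theorem
\ref{thm:main} now applies with $\varepsilon$ a small multiple of $\delta/q$.
\end{proof}

\section{Optimality of the query complexity}\label{sec:opt}

\subsection{A matching lower bound}

For $\bar\kappa=0$ we have $\chi=2\bar a-1$, so Theorem \ref{thm:prop} uses
$\cO(\sqrt{\bar a}\log(1/\varepsilon))$ queries for all $h$, $T$ and $d$. We
show that no bound uniform in these parameters can be smaller. The proof
combines the polynomial method \cite{BBCMW} with the fact that the effective
conductivity in one dimension is a harmonic mean. It uses Chebyshev's formula
\cite{Achieser}: for $\beta>1$, the best uniform approximation of $1/(\beta-x)$
on $[-1,1]$ by polynomials of degree $Q$ has error
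$(\beta-\sqrt{\beta^2-1})^Q/(\beta^2-1)$. After an affine change of variable,
\begin{equation}\label{cheb}
\min_{\deg\pi\le Q}\ \max_{1\le y\le\bar a}\Big|\pi(y)-\frac1y\Big|
=\frac{\bar a-1}{2\bar a}\Big(\frac{\sqrt{\bar a}-1}{\sqrt{\bar a}+1}\Big)^Q .
\end{equation}

\begin{theorem}\label{thm:lower}
Let $d=1$, with a Dirichlet condition at $x=0$ and a Neumann condition at $x=1$.
Let $\bar a\ge2$, $0<\varepsilon<1/64$ and $h\le\varepsilon^3/(7\bar a^2)$.
There is a $T\ge h^2$ with the following property. Suppose that, for some fixed
$\alpha$, a circuit with $Q$ queries to $O_A$ is an
$(\alpha,\varepsilon)$-block-encoding of $\e^{-TA}$ for every time-independent
conductivity with values in $\{1,\bar a\}$. Then
\[
Q\ge\frac{\sqrt{\bar a}-1}4\,\ln\frac1{64\varepsilon}.
\]
\end{theorem}
\begin{proof}
Delete the zero row of $G$. Then $G$ is invertible, and $Gu=p$ is solved by
$u_j=h(p_0/\sqrt2+p_1+\dots+p_j)$. The columns $\bb g_i$ of $G^{-1}$ therefore
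satisfy $\|\bb g_i\|^2\le h$, and $A^{-1}=\sum_ia_i^{-1}\bb g_i\bb g_i^\dagger$.
Let $\bb\varphi$ be a unit eigenvector of $A_0=G^\dagger G$ for its lowest
eigenvalue $\mu=\sigma_{1/2}^2\le\pi^2/4$. Choose
$T=\sqrt\varepsilon/(\mu\bar a)$. Since $\mu^2<7$, we have
$\sqrt h\le\varepsilon T$, and in particular $T\ge h^2$.

Fix $y\in[1,\bar a]$. Draw the $a_i$ independently, with $a_i=1$ with
probability $(y-1)/(\bar a-1)$ and $a_i=\bar a$ otherwise. Then $a_i^{-1}$ has
mean $y/\bar a$ and variance at most $1/4$. By independence, in the Frobenius
norm,
\[
\mathbb E\,\big\|A^{-1}-(y/\bar a)A_0^{-1}\big\|_F^2
\le\tfrac14\sum_i\|\bb g_i\|^4\le h/4 .
\]
The function $s\mapsto\e^{-T/s}$ is $T^{-1}$-Lipschitz on $(0,\infty)$. A
Lipschitz function of Hermitian matrices has the same Lipschitz constant in the
Frobenius norm, as one sees by taking matrix elements between the two
eigenbases. Hence
\[
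\mathbb E\,\big\|\e^{-TA}-\e^{-T\bar aA_0/y}\big\|\le\frac{\sqrt h}{2T}
\le\frac\varepsilon2 .
\]
Moreover,
$\bb\varphi^\dagger\e^{-T\bar aA_0/y}\bb\varphi=\e^{-\sqrt\varepsilon/y}$ is
within $\varepsilon/2$ of $1-\sqrt\varepsilon/y$.

The entries of $O_A$ are affine in the bits $\mathbf 1[a_i=1]$. Every amplitude
of the circuit is thus a multilinear polynomial of degree at most $Q$ in these
bits. Take the real part of the amplitude from $\ket0\otimes\bb\varphi$ to
itself, multiply by $\alpha$, and take the expectation. The result is a real
polynomial $\pi_0(y)$ of degree at most $Q$, and the estimates above give
\[
\big|\pi_0(y)-(1-\sqrt\varepsilon/y)\big|\le2\varepsilon,\qquad1\le y\le\bar a .
\]
So $(1-\pi_0)/\sqrt\varepsilon$ approximates $1/y$ to within
$2\sqrt\varepsilon$. By \eqref{cheb} and $\bar a\ge2$,
\[
\Big(\frac{\sqrt{\bar a}-1}{\sqrt{\bar a}+1}\Big)^Q\le8\sqrt\varepsilon .
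\]
The claim follows from
$\ln\frac{\sqrt{\bar a}+1}{\sqrt{\bar a}-1}\le\frac2{\sqrt{\bar a}-1}$.
\end{proof}

\subsection{Comparison with earlier methods}

Table \ref{tab} lists the mesh dependence of one run of each method, before
amplitude amplification or estimation.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Method & Coefficients & Boundary conditions & Cost\\
\midrule
\cite{JLY} & constant & D, N, P & $h^{-4}$\\
\cite{LL} & constant & D, N, P & $h^{-2}$\\
\cite{GHL} & depend on $t,x$ & D, N, constant Robin & $h^{-2}$\\
\cite{JMZ,CGTM} & depend on $x$ & built into a constant generator & $h^{-1}$\\
\cite{ALWZ,Lubasch} & constant & P, or a known eigenbasis & polylog\\
\cite{Li}, observables & constant, or 1D piecewise constant & homogeneous D & polylog\\
Theorem \ref{thm:main} & depend on $t,x$ & D, N, P, Robin with $\kappa(t,x)$ & polylog\\
\bottomrule
\end{tabular}
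\caption{Dependence on $1/h$ for fixed $T$, $d$, precision and coefficient
bounds. Logarithmic factors multiplying a power are omitted. D, N and P stand
for Dirichlet, Neumann and periodic.}\label{tab}
\end{table}

The number of runs is also reduced. The bounds in Theorems 5.1 and 6.2 of
\cite{JLY} contain the cube of the ratio of the forcing norm to the solution
norm. For Dirichlet data of order one this ratio is of order $h^{-3/2}$. Theorem
\ref{thm:raw} needs $\cO(\log(1/h))$ runs for such data. With a lifting, the
bound in Theorem \ref{thm:main} is independent of $h$.

The black-box lower bound of \cite{CGTM} does not apply here, because we query
the coefficients and use the known form of the gradient. On the other hand,
several of the cited methods cover equations that ours does not, including
equations with advection. Ref.~\cite{Li} also treats observables involving
derivatives, which we do not consider.

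\section{Conclusion}\label{sec:concl}

We have shown that the heat equation on a box, with rough time-dependent
coefficients and physical boundary conditions, can be simulated by circuits
whose size is polylogarithmic in the resolution and the precision. The
construction separates the midpoint rule into a stiff part that is implemented
by fast transforms and a coefficient-dependent part that is a strict
contraction. Without a Robin term, the query count
$\cO(\sqrt{\bar a}\log(1/\varepsilon))$ for the propagator is optimal.

Some questions remain open. We have not shown that the dependence on
$\bar\kappa$, or the factor $\log(q/\delta)$ in Theorem \ref{thm:main}, is
necessary. The ratio $q$ is large when the solution has decayed strongly.
Finally, the circuits rely on the tensor structure of the box and on a positive
lower bound for the conductivity, so general domains and degenerate diffusion
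need further ideas.

\end{document}
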